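\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\medskip\noindent{\it #1:\/} }{\hfill\rule{1.1ex}{1.1ex}\medbreak}

\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}

\title{Hankel Operators and the Tacnode Limit\\ of Double Aztec Diamonds}
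\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adler, Johansson and van Moerbeke showed that random domino tilings of two overlapping Aztec diamonds, whose arctic ellipses just touch, converge near the point of contact to the tacnode process. This paper gives a short proof of their theorem, for several times, for every real value of the pressure parameter, and with all three forms of the limiting kernel.

The correlation kernel is read off from a projection, whose range and null space lead to a $2\times2$ block matrix with Hankel operators off the diagonal. Every ingredient is a single contour integral, and one inequality for real-rooted polynomials controls all the Airy limits. The different forms of the tacnode kernel are different ways of writing the inverse of the limiting block matrix.
\end{abstract}

\tableofcontents

\vspace*{1cm}

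When two groups of non-intersecting paths touch and separate again, their statistics near the point of contact are described by the {\em tacnode process}. Its kernel was found by Adler, Ferrari and van Moerbeke \cite{AFvM} for random walks, and by Delvaux, Kuijlaars and Zhang \cite{DKZ} and Johansson \cite{Jo13} for Brownian motions. Ferrari and Vet\H{o} \cite{FV} extended Johansson's formula to groups of unequal size, and Delvaux \cite{De} matched the Airy resolvent formulas with the Riemann--Hilbert formula of \cite{DKZ}.

Adler, Johansson and van Moerbeke \cite{AJvM} obtained the same process from domino tilings of a double Aztec diamond. They invert a finite Toeplitz matrix by means of bi-orthogonal polynomials on the circle, $2$-Toda $\tau$-functions, the Borodin--Okounkov formula and identities for perturbed Fredholm determinants. They then analyze two representations of the kernel separately by steepest descent; the limit of the second is worked out at the central time only. Their finite kernel is the input of \cite{ACJvM}. The shortest derivation of it that we know is in Johansson's survey \cite[\S2.2.3]{Jo17}. It dispenses with the $\tau$-functions, but keeps the Borodin--Okounkov formula and the Fredholm determinant identities.

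The proof given here uses none of these tools. It rests on three observations. First, the kernel comes from a projection, which can be written down from the triangularity of the transition matrices (Section \ref{s:kernel}). Second, a real-rooted Laurent polynomial obeys an explicit Gaussian bound on circles, and after a M\"obius substitution all the Airy-type integrands are of this kind; so no descent contour has to be constructed (Section \ref{s:limit}). These two steps prove the convergence. Third, deleting one index from either half of the block matrix leaves the same matrix. This yields the double integral form of the limit without a second saddle point analysis (Section \ref{s:double}).

Several ideas are borrowed. The reduction to non-intersecting paths in Section \ref{s:paths} is that of \cite{AJvM}, following \cite{Jo05,AFvM}. Trading a finite section of an operator for the complementary section is classical. It lies behind the B\"ottcher--Silbermann formula for the inverse of a finite Toeplitz matrix and the proofs of the Borodin--Okounkov formula in \cite{Bo,BW}; see \cite{Pe} for a recent version with oblique projections. Proposition \ref{p:proj} is a variant of that idea, applied directly to the correlation kernel. The square root of the Airy kernel is used to compare tacnode kernels in \cite[\S8]{AJvM}, and block operators are used for tacnode gap probabilities in \cite{BC}. Lemma \ref{l:CD} is an identity of Gohberg--Semencul type \cite{GS}; its limit is related to the Airy resolvent identities of \cite{TW} and to the rank two formula of \cite{De}.

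Four standard results are quoted, each stated where it is used: the Lindstr\"om--Gessel--Viennot lemma, the Eynard--Mehta theorem, the local central limit theorem, and the invertibility of $\Id-K_{\Ai}$ on a half-line.

\section{The model and the main results}\label{s:main}

\noindent{\bf The double Aztec diamond.} Let $[\ell,x]$ denote the unit square centered at $(\ell-x,x)\in\BZ^2$, colored black for even $\ell$ and white for odd $\ell$. The {\em brick} $(r,x)$ is the horizontal domino $[2r,x]\cup[2r+1,x]$. Given $n\ge1$ and $m\ge0$, take the union of the bricks with
\begin{equation}\label{region}
0\le r\le n,\qquad r-n-m\le x\le r+m,
\end{equation}
and remove the squares $[0,x]$ and $[2n+1,x]$ with $|x|\le m$. For $2m\le n$ this is a union of two overlapping Aztec diamonds of order $n$ with opposite colorings: the double Aztec diamond of type $(n,m)$ of \cite{AJvM}. Fix $0<a<1$, and give each domino tiling a probability proportional to $a^{\#\{\text{vertical dominoes}\}}$.

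\medbreak\noindent{\bf The dot-particles.} For $1\le r\le n$, the black squares $[2r,x]$ form the line $Y_{2r}$. There is a {\em dot} at $(r,x)$ if $[2r,x]$ shares its domino with its right or upper neighbor. The tiling is extended by bricks outside the region, so all sites outside carry dots.

\medbreak\noindent{\bf The finite kernel.} Write $\CT[F]=\oint_{|z|=1}F(z)\frac{dz}{2\pi\I z}$ for the constant term, and put
\[
F^{\pm}(k)=\CT\bigl[(z^kF)^{\pm1}\bigr].
\]
We regard $F^\pm$ as vectors in $\ell^2(\BN)$, where $\BN=\{0,1,\dots\}$. All pairings are bilinear. Set
\begin{equation}\label{fgh}
\begin{gathered}
\alpha=1-az,\qquad \beta=1+a/z,\qquad \psi=\alpha/\beta,\\
f_{r,x}=z^{m+1-x}\alpha^r\beta^{n+1-r},\qquad
g_{r,x}=z^{m+1+x}\alpha^{n-r}\beta^{r},\qquad
h=f_{r,x}\,g_{r,x}=z^{2m+2}\alpha^n\beta^{n+1},
\end{gathered}
\end{equation}
and define the Hankel operators $H^\pm$ and the block operator $M$ by
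\[
H^\pm=\bigl(h^\pm(i+j)\bigr)_{i,j\ge0},\qquad
M=\begin{pmatrix}\Id&H^+\\H^-&\Id\end{pmatrix}.
\]

\begin{theorem}\label{t:finite}
The operator $M$ is invertible, and the dots form a determinantal process on $\{1,\dots,n\}\times\BZ$ with kernel
\begin{equation}\label{K}
\BK_{n,m}(r,x;s,y)=-\Id_{s<r}\CT[z^{x-y}\psi^{s-r}]
+\left\la\binom{f^-_{r,x}}{g^+_{r,x}},\,M^{-1}\binom{f^+_{s,y}}{g^-_{s,y}}\right\ra .
\end{equation}
In particular, a finite set $J$ of sites is free of dots with probability $\det(\Id-\BK_{n,m})_{\ell^2(J)}$. The kernel can also be written as
\begin{equation}\label{K1}
\begin{aligned}
\BK_{n,m}(r,x;s,y)={}&-\Id_{s<r}\CT[z^{x-y}\psi^{s-r}]+\la f^-_{r,x},f^+_{s,y}\ra\\
&+\bigl\la g^+_{r,x}-H^+f^-_{r,x},\,(\Id-H^-H^+)^{-1}(g^-_{s,y}-H^-f^+_{s,y})\bigr\ra .
\end{aligned}
\end{equation}
\end{theorem}

Formula (\ref{K1}) is the first formula of \cite[Theorem 1.1]{AJvM} for $(-1)^{x-y}\widetilde\BK^{\rm ext}_{n,m}(2r,x;2s,y)$, and its first line is the kernel of a single Aztec diamond. The dictionary is given at the end of Section \ref{s:kernel}. The second formula of that theorem is not needed for the limit; it is derived in the Appendix.

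\medbreak\noindent{\bf The scaling.} Put
\begin{equation}\label{const}
z_0=\frac{1-a}{1+a},\qquad
\rho=\frac{a^{1/3}(1-a^2)^{2/3}}{1+a^2},\qquad
\theta=\frac{(a^{-1}-a)^{1/3}}{1+a^2},
\end{equation}
and let $t\to\infty$ with
\begin{equation}\label{scaling}
\begin{aligned}
n&=2t,& m&=\frac{2t}{a+a^{-1}}+\sigma\rho t^{1/3},\\
r&=t+(1+a^2)\theta\tau_1t^{2/3},\qquad& x&=2a^2\theta\tau_1t^{2/3}+\xi_1\rho t^{1/3},\\
s&=t+(1+a^2)\theta\tau_2t^{2/3},& y&=2a^2\theta\tau_2t^{2/3}+\xi_2\rho t^{1/3}.
\end{aligned}
\end{equation}
Here the real parameters $\sigma,\tau_i,\xi_i$ may be replaced by any sequences converging to them, except that we take $r=s$ when $\tau_1=\tau_2$. This convention takes care of rounding. It also makes the limits below locally uniform in the parameters, both on $\{\tau_1\ne\tau_2\}$ and on $\{\tau_1=\tau_2\}$.

\medbreak\noindent{\bf The limiting functions.} Write $\int_{(\delta)}$ for $\frac1{2\pi\I}\int_{\delta+\I\BR}$, oriented upwards. Let
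\[
\Ai^{(\tau)}(x)=e^{\tau x+\frac23\tau^3}\Ai(x+\tau^2)=\int_{(\delta)}e^{\zeta^3/3+\tau\zeta^2-x\zeta}\,d\zeta\quad(\delta>-\tau),
\qquad
p=\Id_{\tau_1>\tau_2}\frac{e^{-\frac{(\xi_1-\xi_2)^2}{4(\tau_1-\tau_2)}}}{\sqrt{4\pi(\tau_1-\tau_2)}} .
\]
Set $\tilde\sigma=2^{2/3}\sigma$, and equip $L^2(\tilde\sigma,\infty)$ with the pairing $(F,G)=2^{1/3}\int_{\tilde\sigma}^\infty FG$. On this space let
\[
TF(\kappa)=\int_{\tilde\sigma}^\infty\Ai(\kappa+\lambda-\tilde\sigma)F(\lambda)\,d\lambda .
\]
Then $T^2$ has the Airy kernel $K_{\Ai}(\kappa,\lambda)=\int_0^\infty\Ai(\kappa+\nu)\Ai(\lambda+\nu)d\nu$. The operator $\Id-K_{\Ai}$ is invertible on $L^2(\tilde\sigma,\infty)$ for every real $\tilde\sigma$, its determinant being the Tracy--Widom function $F_2(\tilde\sigma)>0$ \cite{TW}. Define\footnote{Our $\cA^\tau_\xi$ is $\cA^\tau_{\xi-\sigma}$ in \cite{AJvM}, and $(S^{\tau_1}_{-\xi_1},S^{-\tau_2}_{-\xi_2})$ is $K_{\Ai}^{(\tau_1,-\tau_2)}(\sigma-\xi_1,\sigma-\xi_2)$ there.}
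\[
\cR=(\Id-T^2)^{-1},\qquad
S^\tau_\xi(\kappa)=\Ai^{(\tau)}(\xi-\sigma+2^{1/3}\kappa),\qquad
\cA^\tau_\xi=S^\tau_\xi-TS^\tau_{-\xi}.
\]
The third form of the kernel involves $\cQ=\cR\,\Ai$ and
\begin{gather*}
\hat\cQ(\zeta)=\int_{\tilde\sigma}^\infty\cQ(\kappa)e^{2^{1/3}\kappa\zeta}d\kappa,\qquad
\hat\cP(\zeta)=-\int_{\tilde\sigma}^\infty d\lambda\,\cQ(\lambda)\int_0^\infty d\nu\,\Ai(\lambda+\nu)e^{-2^{1/3}\nu\zeta},\\
\begin{aligned}
\mathcal C(\tau,\xi)=2^{-1/3}\sum_\pm\int_{\tilde\sigma}^\infty d\kappa\,&\cQ(\kappa)\Bigl[\Ai^{(2^{-2/3}\tau)}(\kappa\pm2^{-1/3}\xi)\\
&+\int_{\tilde\sigma}^\infty d\lambda\,\cQ(\lambda)\int_0^\infty d\nu\,\Ai(\lambda+\nu)\,\Ai^{(2^{-2/3}\tau)}(\kappa+\nu\pm2^{-1/3}\xi)\Bigr],
\end{aligned}\\
\cW(u,v)=\frac{e^{\tau_1u^2-\sigma u}}{e^{\tau_2v^2-\sigma v}}\;\frac{e^{\xi_1u-\xi_2v}+e^{-\xi_1u+\xi_2v}}{u-v}.
\end{gather*}

The main theorem is the following; compare \cite[Theorem 1.2]{AJvM}.

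\begin{theorem}\label{t:main}
For every $\sigma\in\BR$, under the scaling (\ref{scaling}),
\begin{equation}\label{limit}
\lim_{t\to\infty}\rho t^{1/3}z_0^{\,y-x+r-s}\,\BK_{n,m}(r,x;s,y)=\BK^{\rm tac}(\tau_1,\xi_1;\tau_2,\xi_2).
\end{equation}
On any finite set of times, the rescaled dots converge in distribution to the determinantal process with kernel $\BK^{\rm tac}$, and the joint gap probabilities of bounded intervals converge. The kernel has the following three forms.

\smallskip\noindent{\bf (i)} As a perturbation of the extended Airy kernel (see (\ref{airy}) below),
\[
\BK^{\rm tac}=-p+\bigl(S^{\tau_1}_{-\xi_1},S^{-\tau_2}_{-\xi_2}\bigr)+\bigl(\cR\cA^{\tau_1}_{\xi_1},\cA^{-\tau_2}_{\xi_2}\bigr).
\]
{\bf (ii)} In symmetric form,
\[
\BK^{\rm tac}=-p+\sum_\pm\bigl(\cR\cA^{\tau_1}_{\pm\xi_1},S^{-\tau_2}_{\pm\xi_2}\bigr).
\]
{\bf (iii)} For any $\delta>\max(0,-\tau_1,\tau_2)$, that is, any $\delta>0$ for which the integrands have Gaussian decay,
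\begin{align*}
\BK^{\rm tac}={}&-p+\mathcal C(\tau_1-\tau_2,\xi_1-\xi_2)\\
&+\int_{(\delta)}du\int_{(-\delta)}dv\;e^{(u^3-v^3)/3}\,\cW(u,v)\,(1-\hat\cP(u))(1-\hat\cP(-v))\\
&-\int_{(2\delta)}du\int_{(\delta)}dv\;e^{(u^3+v^3)/3}\,\cW(u,v)\,(1-\hat\cP(u))\,\hat\cQ(-v)\\
&-\int_{(-\delta)}du\int_{(-2\delta)}dv\;e^{-(u^3+v^3)/3}\,\cW(u,v)\,\hat\cQ(u)\,(1-\hat\cP(-v))\\
&+\int_{(-\delta)}du\int_{(\delta)}dv\;e^{(v^3-u^3)/3}\,\cW(u,v)\,\hat\cQ(u)\,\hat\cQ(-v).
\end{align*}
\end{theorem}

\begin{theorem}\label{t:br}
The kernel $\BK^{\rm tac}$ equals the Brownian tacnode kernel of \cite{Jo13}, in the normalization of \cite[Theorem 1.3]{AJvM}:
\[
\BK^{\rm tac}=-p+\sum_\pm\Bigl[\bigl(S^{\tau_1}_{\pm\xi_1},S^{-\tau_2}_{\pm\xi_2}\bigr)
+\bigl(\cA^{\tau_1}_{\pm\xi_1}-S^{\tau_1}_{\pm\xi_1},\,\cR\cA^{-\tau_2}_{\pm\xi_2}\bigr)\Bigr].
\]
\end{theorem}

\noindent{\bf Remark.} The constants (\ref{const}) correct those printed in the arXiv text of \cite{AJvM}. There they are derived from a constant $A^3$, which must equal half the third derivative of the phase at the saddle point. This number is $a(1+a)^5/\bigl((1-a)(1+a^2)^3\bigr)$, and the printed value lacks the cube. As a result the printed constants are $\gamma\rho$ and $\gamma^2\theta$, with $\gamma=(1+a^2)^{2/3}$. If they are used, (\ref{limit}) gives the limit $\gamma\,\BK^{\rm tac}(\gamma^2\tau_1,\gamma\xi_1;\gamma^2\tau_2,\gamma\xi_2)$ with parameter $\gamma\sigma$, which is the same process in other units.

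\section{From tilings to a projection}\label{s:paths}

\noindent{\bf Non-intersecting paths.} A domino which is not a brick joins the white half of a brick $(r,x)$ to the black half of one of the bricks
\[
(r,x-1),\qquad (r+1,x),\qquad (r+1,x+1).
\]
Regard these three possibilities as directed edges on $\{0,\dots,n\}\times\BZ$, with weights $a,1,a$. The resulting graph has no cycles.

In a tiling, each complete brick either is a domino or has exactly one incoming and one outgoing edge. For $|x|\le m$, the half-brick $(0,x)$ has just an outgoing edge and the half-brick $(n,x)$ just an incoming one. So a tiling gives a family of vertex-disjoint paths from $\{0\}\times[-m,m]$ to $\{n\}\times[-m,m]$, of the same weight. Conversely, any such family stays inside (\ref{region}), because a path rises by at most one unit per column. Filling the unvisited sites with bricks recovers a tiling.

Let $I_r$, for $1\le r\le n$, be the set of heights at which the paths enter column $r$, and let $I_0=I_{n+1}=[-m,m]\cap\BZ$. Then $x\in I_r$ exactly when $[2r,x]$ is paired with its left or lower neighbor. Thus {\em the dots on $Y_{2r}$ form the complement of $I_r$}.

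\medbreak\noindent{\bf The kernel.} Identify a function $F$, analytic near the unit circle, with the operator on $\ell^2(\BZ)$ having entries $F(x,y)=\CT[z^{x-y}F]$. This identification respects products. Let $\chi$, $\chi_+$, $\chi_-$ be the coordinate projections onto $|x|\le m$, $x>m$, $x<-m$, and put
\[
\varphi=\psi^n\beta^{-1}=\alpha^n\beta^{-n-1}.
\]

\begin{proposition}\label{p:EM}
The operator $\chi\varphi\chi$ is invertible on $\Ran\chi$. The dots form a determinantal process, whose kernel at $(r,x;s,y)$ is the $(x,y)$ entry of
\begin{equation}\label{EM}
-\Id_{s<r}\,\psi^{s-r}+\psi^{-r}\,\Pi\,\psi^s,\qquad\text{where}\quad \Pi=\Id-\varphi\chi(\chi\varphi\chi)^{-1}\chi .
\end{equation}
\end{proposition}

\begin{proof}
Descending from $x$ to $y$ within a column has weight $(-1)^{x-y}\beta^{-1}(x,y)$, and stepping to the next column has weight $(-1)^{x-y}\alpha(x,y)$. The signs amount to a conjugation, which affects neither the product of determinants below nor the correlation functions, so we drop them. The one-path transition matrices from $I_r$ to $I_{r+1}$ are then $w_r=\psi$ for $r<n$, and $w_n=\beta^{-1}$.

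The Lindstr\"om--Gessel--Viennot lemma \cite{St} says that, in an acyclic graph where disjoint paths preserve the order of their endpoints, the total weight of the disjoint families is the determinant of the one-path weights. Our graph is planar and has this property. Hence $(I_1,\dots,I_n)$ has weight $\prod_{r=0}^n\det(w_r(x,y))_{x\in I_r,\,y\in I_{r+1}}$, and the total weight is $\det(\chi\varphi\chi)$. The latter is positive, since the horizontal paths form one family.

The Eynard--Mehta theorem (\cite{EM}; see \cite[\S2.2]{Jo17}) says that a measure of this product form is determinantal, with kernel
\[
-\Id_{r<s}\,w_{r,s}+w_{r,n+1}\,\chi(\chi w_{0,n+1}\chi)^{-1}\chi\, w_{0,s},\qquad w_{r,s}=w_r\cdots w_{s-1}.
\]
Here this equals $-\Id_{r<s}\psi^{s-r}+\psi^{-r}(\Id-\Pi)\psi^s$. By inclusion-exclusion, the complement of a determinantal process with kernel $K$ is determinantal with kernel $\Id-K$. This gives (\ref{EM}).
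\end{proof}

\section{Expressing the projection through Hankel operators}\label{s:kernel}

Let $E=\Ran(\chi_++\chi_-)$. By its definition, $\Pi$ is the projection onto $E$ along $\varphi\Ran\chi$. Write $\varphi=UL^{-1}$, with $U=\alpha^n$ and $L=\beta^{n+1}$, and define
\[
A=L^{-1}\chi_++U\chi_-:\ E\to E,\qquad B=\chi_+L+\chi_-U^{-1}:\ \ell^2(\BZ)\to E .
\]

\begin{proposition}\label{p:proj}
The operator $BA$ is invertible on $E$, and $\Pi=A(BA)^{-1}B$.
\end{proposition}

\begin{proof}
The functions $U^{\pm1}$ are power series in $z$, so their matrices are upper triangular. Likewise $L^{\pm1}$ are lower triangular. Hence $L^{-1}$ maps $\Ran\chi_+$ onto itself, $U$ maps $\Ran\chi_-$ onto itself, and $A$ is a bijection of $E$. For the same reason,
\[
B\varphi=\chi_+U+\chi_-L^{-1}=\chi_+U\chi_++\chi_-L^{-1}\chi_- .
\]
This operator vanishes on $\Ran\chi$, and on $E$ it has the inverse $\chi_+U^{-1}\chi_++\chi_-L\chi_-$. So $B$ is onto $E$, and its null space is $\varphi\Ran\chi=\ker\Pi$. As $\ell^2(\BZ)=E\oplus\ker\Pi$, the restriction of $B$ to $E$ is a bijection. Thus $BA$ is invertible. Finally, $A(BA)^{-1}B$ is the identity on $E$ and vanishes on $\ker\Pi$, so it equals $\Pi$.
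\end{proof}

\begin{proof}[Proof of Theorem \ref{t:finite}]
Identify $E$ with $\ell^2(\BN)\oplus\ell^2(\BN)$ by labelling its sites $m+1+i$ and $-m-1-i$, for $i\ge0$. Then
\[
BA=\chi_++\chi_-+\chi_+LU\chi_-+\chi_-(LU)^{-1}\chi_+=M .
\]
By (\ref{fgh}), row $x$ of $\psi^{-r}A$ is $(f^-_{r,x},g^+_{r,x})$, and column $y$ of $B\psi^s$ is $(f^+_{s,y},g^-_{s,y})$. So (\ref{K}) follows from Propositions \ref{p:EM} and \ref{p:proj}. The gap formula is inclusion-exclusion, and (\ref{K1}) is the Schur complement formula
\begin{equation}\label{schur}
M^{-1}=\begin{pmatrix}\Id&0\\0&0\end{pmatrix}+\binom{-H^+}{\Id}(\Id-H^-H^+)^{-1}\begin{pmatrix}-H^-&\Id\end{pmatrix}.
\end{equation}
\end{proof}

\noindent{\bf Comparison of notation.} The integration variables of \cite{AJvM} are the negatives of ours. By a geometric series and a residue, the integral
\[
\oint\!\!\oint\frac{F(u)}{G(v)}\,\frac{du\,dv}{(2\pi\I)^2\,u\,(v-u)},
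\]
taken over circles in $a<|\cdot|<1/a$, equals $\la F^+,G^-\ra$ if $|u|<|v|$, and $\la F^+,G^-\ra-\CT[F/G]$ if $|u|>|v|$. The functions $S$ and $K$ of \cite{AJvM} are integrals of the first kind, with $(F,G)=(f_{s,y},f_{r,x})$ and $(z^jh,z^ih)$. Their $(-1)^ma_{-y,s}$ and $(-1)^mb_{-x,r}$ are of the second kind, with $(F,G)=(f_{s,y},z^ih)$ and $(z^ih,f_{r,x})$. Therefore, with $k=2m+1+i$ and $\ell=2m+1+j$,
\begin{align*}
S(2r,x;2s,y)&=\la f^-_{r,x},f^+_{s,y}\ra,& (-1)^ma_{-y,s}(k)&=(H^-f^+_{s,y}-g^-_{s,y})(i),\\
K(k,\ell)&=(H^-H^+)(i,j),& (-1)^mb_{-x,r}(k)&=(H^+f^-_{r,x}-g^+_{r,x})(i).
\end{align*}
So (\ref{K1}) agrees with their formula term by term.

\section{Scaling limit of the kernel}\label{s:limit}

Put $\ep=(\rho t^{1/3})^{-1}$, let $D$ denote the operator $z\frac{d}{dz}$, and normalize the coefficients $F^\pm$ by
\[
\bar F^\pm(k)=\bigl(z_0^kF(z_0)\bigr)^{\mp1}F^\pm(k).
\]

\subsection{Limit of the coefficients $F^\pm$}

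For polynomials with negative zeros, the next lemma is the familiar bound on the characteristic function of a sum of Bernoulli variables. We need it for zeros of both signs.

\begin{lemma}\label{l:real}
Let $\Phi$ be a Laurent polynomial with only real zeros, and let $R>0$ with $\Phi(R)\ne0$. Then, for all real $\vartheta$,
\[
|\Phi(Re^{\I\vartheta})|\le|\Phi(R)|\exp\bigl(-(1-\cos\vartheta)\,(D^2\log\Phi)(R)\bigr).
\]
\end{lemma}

\begin{proof}
Both sides are multiplicative in $\Phi$, and they agree for monomials. For $\Phi=z-b$ with $b$ real, $(D^2\log\Phi)(R)=-bR/(R-b)^2$, while
\[
\frac{|Re^{\I\vartheta}-b|^2}{(R-b)^2}=1+\frac{2bR(1-\cos\vartheta)}{(R-b)^2}.
\]
Now use $1+X\le e^X$.
\end{proof}

\begin{proposition}\label{p:airy}
Let $F=z^j\alpha^{n_1}\beta^{n_2}$, where the integers $n_1\ge0$ and $1\le j\le n_2$ depend on $t$. Suppose that
\[
F(z_0e^{-\ep\zeta})/F(z_0)\to e^{V(\zeta)}
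\]
locally uniformly in $\zeta\in\mathbb C$, where $V$ is a real cubic polynomial with positive leading coefficient. Then there is a constant $C$ such that $|\ep^{-1}\bar F^\pm(k)|\le Ce^{-\ep k}$ for all $k\ge0$ and all large $t$. Moreover, if $\ep k\to u$, then for $\delta$ large enough
\[
\ep^{-1}\bar F^\pm(k)\to\int_{(\delta)}e^{\pm V(\pm\zeta)-u\zeta}\,d\zeta .
\]
\end{proposition}

\begin{proof}
{\it Step 1: Reduction to a real-rooted integrand.} According to the sign, let
\[
\eta(w)=w\quad(+),\qquad \eta(w)=z_0\,\frac{w+a}{1-aw}\quad(-).
\]
In both cases $\eta$ has nonnegative Taylor coefficients, $\eta(1)=1$, and $\mu:=\eta'(1)>0$. Substitute $z=z_0\eta(w)^{\pm1}$, and set $\Phi(w)=(F(z)/F(z_0))^{\pm1}$. We claim that $\Phi$ is a Laurent polynomial with only real zeros, and that
\begin{equation}\label{circle}
\bar F^\pm(k)=\oint_{|w|=R}\Phi(w)\,\eta(w)^k\,\frac{\eta'(w)}{\eta(w)}\,\frac{dw}{2\pi\I},\qquad 0<R\le1 .
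\end{equation}
For the sign $+$ this is clear. For the sign $-$ we have
\[
z=\frac{1-aw}{w+a},\qquad \alpha=\frac{(1+a^2)w}{w+a},\qquad \beta=\frac{1+a^2}{1-aw},
\]
so that
\[
\Phi(w)=\text{const}\cdot w^{-n_1}(w+a)^{n_1+j}(1-aw)^{n_2-j}.
\]
The integrand $1/(z^{k+1}F)$ of $F^-(k)$ is $O(z^{-2})$ at infinity. Its integral over the unit circle is therefore minus its integral around $z=1/a$, which is the point $w=0$. Since $dz/z=-d\eta/\eta$, this gives (\ref{circle}) for small $R$. The integrand in (\ref{circle}) has no pole in $0<|w|\le1$, because $\Phi(-a)=0$. This proves the claim.

\smallskip
{\it Step 2: Dominated convergence.} Put $w=e^{-\ep\zeta/\mu}$. Locally uniformly in $\zeta$ we have $\log\eta(w)=-\ep(\zeta+O(\ep))$, and hence $\Phi(w)\to e^{\pm V(\pm\zeta)}$. These functions are analytic in $\zeta$, so their derivatives converge too. Fix $\delta>1$ so large that the second derivative of $\pm V(\pm\zeta)$ exceeds $1$ at $\zeta=\delta$, and take $R=e^{-\ep\delta/\mu}$. Then $(\ep/\mu)^2(D^2\log\Phi)(R)\ge1$ for large $t$.

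The circle $|w|=R$ corresponds to $\zeta=\delta+\I\nu$ with $|\nu|\le\pi\mu/\ep$. By Lemma \ref{l:real} and the inequality $1-\cos\vartheta\ge2\vartheta^2/\pi^2$ on $[-\pi,\pi]$, we have on the whole circle
\[
|\Phi(w)|\le Ce^{-2\nu^2/\pi^2}.
\]
Also $|\eta(w)|\le\eta(R)\le e^{-\ep}$ there. Formula (\ref{circle}) now reads
\[
\ep^{-1}\bar F^\pm(k)=\int_{-\pi\mu/\ep}^{\pi\mu/\ep}\Phi(w)\,\eta(w)^k\,\frac{w\eta'(w)}{\mu\,\eta(w)}\,\frac{d\nu}{2\pi}.
\]
The factor $w\eta'/(\mu\eta)$ is uniformly bounded, since $R\to1$, and it tends to $1$ for fixed $\nu$. The stated bound follows, and so does the limit, by dominated convergence.
\end{proof}

\subsection{Limit of the block formula}

We now prove (\ref{limit}), with
\begin{equation}\label{block}
\BK^{\rm tac}=-p+\bigl(\mathbf S_1,\cM^{-1}\mathbf S_2\bigr),\qquad
\cM=\begin{pmatrix}\Id&T\\T&\Id\end{pmatrix},\quad
\mathbf S_1=\binom{S^{\tau_1}_{-\xi_1}}{S^{\tau_1}_{\xi_1}},\quad
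\mathbf S_2=\binom{S^{-\tau_2}_{-\xi_2}}{S^{-\tau_2}_{\xi_2}}.
\end{equation}
The operator $\cM$ is invertible because $\Id-T^2$ is. From here on we use the variable $u=2^{1/3}(\kappa-\tilde\sigma)$. In this variable $(\cdot,\cdot)$ is the usual pairing of $L^2(0,\infty)$, and $S^\tau_\xi$ and the kernel of $T$ become
\[
S^\tau_\xi(u)=\Ai^{(\tau)}(\sigma+\xi+u),\qquad
T(u,u')=2^{-1/3}\Ai\bigl(2^{-1/3}(2\sigma+u+u')\bigr).
\]

\medbreak\noindent{\it Step 1: Taylor expansion.} Since $1-az_0=z_0+a=(1+a^2)/(1+a)$, we have $\psi(z_0)=z_0$. Differentiation gives, at $z=z_0$,
\begin{equation}\label{taylor}
\begin{gathered}
D\log(\alpha\beta)=-\frac2{a+a^{-1}},\qquad D^2\log(\alpha\beta)=0,\qquad D^3\log(\alpha\beta)=-\frac{2a(1-a^2)^2}{(1+a^2)^3}=-2\rho^3,\\
D\log\psi=\frac{2a^2}{1+a^2},\qquad D^2\log\psi=-\frac{2a(1-a^2)}{(1+a^2)^2}=-\frac{2\rho^2}{(1+a^2)\theta}.
\end{gathered}
\end{equation}
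Let $\Lambda=z^m(\alpha\beta)^t$ and $\Gamma=z^{-x}\psi^{r-t}$. By (\ref{scaling}) and (\ref{taylor}), locally uniformly in $\zeta$,
\[
\frac{\Lambda(z_0e^{-\ep\zeta})}{\Lambda(z_0)}\to e^{\zeta^3/3-\sigma\zeta},\qquad
\frac{\Gamma(z_0e^{-\ep\zeta})}{\Gamma(z_0)}\to e^{\xi_1\zeta-\tau_1\zeta^2}.
\]
Now $f_{r,x}=z\beta\Lambda\Gamma$, $g_{r,x}=z\Lambda/\Gamma$ and $h=z^2\beta\Lambda^2$, and similarly for $(s,y)$. For each of these functions $j/n_2\to2/(a+a^{-1})\in(0,1)$, so Proposition \ref{p:airy} applies. It shows that the step functions $u\mapsto\ep^{-1}\bar F^\pm(\lfloor u/\ep\rfloor)$ converge pointwise under a bound $Ce^{-u}$, hence in $L^2(0,\infty)$, with the following limits:
\[
\bar f^-_{r,x}\rightsquigarrow S^{\tau_1}_{-\xi_1},\quad
\bar g^+_{r,x}\rightsquigarrow S^{\tau_1}_{\xi_1},\quad
\bar f^+_{s,y}\rightsquigarrow S^{-\tau_2}_{-\xi_2},\quad
\bar g^-_{s,y}\rightsquigarrow S^{-\tau_2}_{\xi_2},\quad
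\bar h^\pm\rightsquigarrow T(\cdot,0).
\]
In the same way, $\ep^{-1}\bar h^\pm(\lfloor u/\ep\rfloor+\lfloor u'/\ep\rfloor)\to T(u,u')$ in Hilbert--Schmidt norm.

\medbreak\noindent{\it Step 2: The inner product.} Let $\bar M$ be built from $\bar h^\pm$ as $M$ is from $h^\pm$. Embed $\ell^2(\BN)$ isometrically in $L^2(0,\infty)$ by $X\mapsto\ep^{-1/2}X(\lfloor\cdot/\ep\rfloor)$, and extend $\bar M$ by the identity on the orthogonal complement. By Step 1, $\bar M\to\cM$ in norm. So $\bar M$ is invertible for large $t$, and
\begin{equation}\label{conv}
\ep^{-1}\left\la\binom{\bar f^-_{r,x}}{\bar g^+_{r,x}},\,\bar M^{-1}\binom{\bar f^+_{s,y}}{\bar g^-_{s,y}}\right\ra\to\bigl(\mathbf S_1,\cM^{-1}\mathbf S_2\bigr).
\end{equation}
Let $\Delta$ be the diagonal matrix with entries $z_0^{-k}$ in the first block and $h(z_0)z_0^k$ in the second. Entry by entry, $\bar M=\Delta M\Delta^{-1}$. The left and right vectors in (\ref{conv}) are those in (\ref{K}), multiplied by $f_{r,x}(z_0)\Delta^{-1}$ and $f_{s,y}(z_0)^{-1}\Delta$ respectively. Hence the inner product in (\ref{conv}) is the one in (\ref{K}) times
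\[
f_{r,x}(z_0)/f_{s,y}(z_0)=z_0^{\,y-x+r-s},
\]
which is the factor in (\ref{limit}).

The unboundedness of $\Delta$ does no harm here. Indeed, let $X=(X_1,X_2)$ solve $MX=(f^+_{s,y},g^-_{s,y})$. As $f_{s,y}$ and $h$ are Laurent polynomials, $X_1=f^+_{s,y}-H^+X_2$ has finite support. Since $X_2=g^-_{s,y}-H^-X_1$ lies in $\ell^2$ and $z_0<1$, the vector $\Delta X$ is square summable. It is therefore the solution of the conjugated system.

\medbreak\noindent{\it Step 3: The Gaussian term.} Let $\tau_1>\tau_2$. The substitution $z=z_0w$ gives
\[
z_0^{\,y-x+r-s}\,\CT[z^{x-y}\psi^{s-r}]=\CT\Bigl[w^{x-y}\Bigl(\frac{z_0+a/w}{1-az_0w}\Bigr)^{r-s}\Bigr].
\]
The fraction equals $\psi(z_0)/\psi(z_0w)$. It is the generating function of a probability distribution with support $\{-1,0,1,\dots\}$, mean $-D\log\psi(z_0)$ and variance $-D^2\log\psi(z_0)$. So the right side is the probability that a sum $\Sigma$ of $r-s$ independent variables with this distribution equals $y-x$. By (\ref{scaling}) and (\ref{taylor}),
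\[
\ep\,(y-x-\mathbb E\Sigma)\to\xi_2-\xi_1,\qquad \ep^2\operatorname{Var}\Sigma\to2(\tau_1-\tau_2).
\]
The local central limit theorem \cite[\S49]{GK} says that, for sums of i.i.d.\ integer variables of maximal span $1$ and finite variance, $\mathbb P(\Sigma=k)$ differs from the normal density of the same mean and variance by $o((\operatorname{Var}\Sigma)^{-1/2})$, uniformly in $k$. Thus $\ep^{-1}\mathbb P(\Sigma=y-x)\to p$. This proves (\ref{limit}) with the kernel (\ref{block}).

\medbreak\noindent{\it Step 4: The point process.} The factor $z_0^{\,y-x+r-s}$ cancels in all correlation functions, and $\ep$ is the lattice spacing in $\xi$. For finitely many fixed times, the rescaled kernels converge uniformly on bounded sets. By Hadamard's inequality one may then pass to the limit term by term in the Fredholm series for $\mathbb E\prod_{\rm dots}(1-\phi)$, for any piecewise continuous $0\le\phi\le1$ of bounded support. This gives the convergence of the gap probabilities and of the Laplace functionals. The processes are tight, since their intensities are locally bounded, so they converge in distribution.

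\subsection{The resolvent forms and the Brownian kernel}

Form (i) of Theorem \ref{t:main} is (\ref{block}) combined with (\ref{schur}), where both $H^\pm$ are replaced by $T$. Next,
\begin{equation}\label{Minv}
\cM^{-1}=\cR\begin{pmatrix}\Id&-T\\-T&\Id\end{pmatrix},\qquad\text{so}\qquad
\cM^{-1}\binom{S^\tau_{-\xi}}{S^\tau_\xi}=\binom{\cR\cA^\tau_{-\xi}}{\cR\cA^\tau_\xi}.
\end{equation}
As $\cM$ is symmetric, $(\mathbf S_1,\cM^{-1}\mathbf S_2)=(\cM^{-1}\mathbf S_1,\mathbf S_2)$, and this is form (ii). Theorem \ref{t:br} is the identity
\[
\bigl(\mathbf S_1,\cM^{-1}\mathbf S_2\bigr)=(\mathbf S_1,\mathbf S_2)+\bigl((\Id-\cM)\mathbf S_1,\cM^{-1}\mathbf S_2\bigr),
\]
because the components of $(\Id-\cM)\mathbf S_1$ are $-TS^{\tau_1}_{\pm\xi_1}=\cA^{\tau_1}_{\mp\xi_1}-S^{\tau_1}_{\mp\xi_1}$.

To recognize the first two terms of (i), recall the extended Airy kernel,\footnote{This is the standard kernel. Its Gaussian term is misprinted in the arXiv text of \cite{AJvM}.} with $d=\tau'-\tau$:
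\[
\BK^{\rm Airy}(\tau,\xi;\tau',\xi')=\int_0^\infty e^{ud}\Ai(\xi+u)\Ai(\xi'+u)\,du
-\frac{\Id_{d>0}}{\sqrt{4\pi d}}\,e^{-\frac{(\xi-\xi')^2}{4d}-\frac d2(\xi+\xi')+\frac{d^3}{12}}.
\]
Inserting the definition of $\Ai^{(\tau)}$ and expanding the exponent of the Gaussian term gives
\begin{equation}\label{airy}
-p+\bigl(S^{\tau_1}_{-\xi_1},S^{-\tau_2}_{-\xi_2}\bigr)=
\frac{e^{\tau_1(\sigma-\xi_1)+\frac23\tau_1^3}}{e^{\tau_2(\sigma-\xi_2)+\frac23\tau_2^3}}\;
\BK^{\rm Airy}(\tau_2,\sigma-\xi_2+\tau_2^2;\,\tau_1,\sigma-\xi_1+\tau_1^2).
\end{equation}

\section{The tacnode kernel as a sum of double integrals}\label{s:double}

It remains to prove form (iii). The functions $S^\tau_\xi$ are superpositions of exponentials, so it is enough to evaluate $\cM^{-1}$ between two exponentials. We do this first on the lattice.

\subsection{Generating functions of $M^{-1}$}

In this subsection $h^\pm$ may be any two exponentially decaying sequences for which $M$ is invertible. Let $e_z=(z^i)_{i\ge0}$, and set
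\begin{gather*}
q^\pm=(\Id-H^\pm H^\mp)^{-1}h^\pm,\qquad c=1+\la q^+,h^-\ra=1+\la q^-,h^+\ra,\\
P^\pm(z)=1+\la H^\mp q^\pm,e_z\ra,\qquad Q^\pm(z)=\la q^\pm,e_z\ra,\qquad
G_{ij}(z,w)=\la e_z,(M^{-1})_{ij}\,e_w\ra,
\end{gather*}
where $i,j\in\{1,2\}$ label the blocks.

\begin{lemma}\label{l:CD}
If $c\ne0$, then for $|z|,|w|<1$,
\begin{align}
c\,(1-zw)\,G_{11}(z,w)&=P^-(z)P^+(w)-zw\,Q^+(z)Q^-(w),\label{CD1}\\
c\,(z-w)\,G_{12}(z,w)&=w\,P^-(z)Q^+(w)-z\,Q^+(z)P^-(w).\label{CD2}
\end{align}
The same formulas hold for $G_{22}$ and $G_{21}$, with the superscripts $+$ and $-$ exchanged.
\end{lemma}

\begin{proof}
We have
\[
M^{-1}=\begin{pmatrix}(\Id-H^+H^-)^{-1}&-(\Id-H^+H^-)^{-1}H^+\\-(\Id-H^-H^+)^{-1}H^-&(\Id-H^-H^+)^{-1}\end{pmatrix}.
\]
The operators $H^\pm$ are symmetric and $H^\pm e_0=h^\pm$. Therefore the matrix $G=(G_{ij})$ satisfies
\[
G(z,0)=\begin{pmatrix}P^-(z)&-Q^+(z)\\-Q^-(z)&P^+(z)\end{pmatrix},\qquad
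G(0,w)=\begin{pmatrix}P^+(w)&-Q^+(w)\\-Q^-(w)&P^-(w)\end{pmatrix},\qquad P^\pm(0)=c .
\]
If a matrix has inverse $N$ and $N_{oo}\ne0$, then deleting its row and column $o$ leaves a matrix with inverse $N_{kl}-N_{ko}N_{ol}/N_{oo}$. Apply this to $M$, where $o$ is the index $0$ of either block. After relabelling, {\em both deletions leave the same operator} $M'$, namely the one built from the shifted sequences $h^\pm(\cdot+1)$. Its generating functions $G'_{ij}$ can thus be computed in two ways:
\begin{align*}
zw\,G'_{11}&=G_{11}-P^-(z)P^+(w)/c,& G'_{11}&=G_{11}-Q^+(z)Q^-(w)/c,\\
z\,G'_{12}&=G_{12}+P^-(z)Q^+(w)/c,& w\,G'_{12}&=G_{12}+Q^+(z)P^-(w)/c .
\end{align*}
Eliminating $G'$ gives (\ref{CD1}) and (\ref{CD2}). The other two formulas follow by symmetry.
\end{proof}

\subsection{Proof of form (iii)}

Apply Lemma \ref{l:CD} to $\bar h^\pm$, with $z=e^{-\ep\zeta}$, $w=e^{-\ep\omega}$ and $\Re\zeta,\Re\omega>0$. Write $\mathbf e_\zeta(u)=e^{-\zeta u}$. Then $e_z(\lfloor\cdot/\ep\rfloor)\to\mathbf e_\zeta$ in $L^2(0,\infty)$. By Section \ref{s:limit}, $\bar M^{-1}\to\cM^{-1}$ in norm, and $\ep^{-1}q^\pm(\lfloor u/\ep\rfloor)$ converges in $L^2$ to
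\[
q(u)=\bigl(\cR\,T(\cdot,0)\bigr)(u)=2^{-1/3}\cQ(\tilde\sigma+2^{-1/3}u).
\]
Consequently $c=1+O(\ep)$, and
\[
P^\pm(z)\to P(\zeta):=1+(Tq,\mathbf e_\zeta)=1-\hat\cP(\zeta),\qquad
Q^\pm(z)\to Q(\zeta):=(q,\mathbf e_\zeta)=e^{2\sigma\zeta}\hat\cQ(-\zeta).
\]
By (\ref{Minv}), $\ep G_{11}\to(\mathbf e_\zeta,\cR\mathbf e_\omega)$ and $\ep G_{12}\to-(\mathbf e_\zeta,\cR T\mathbf e_\omega)$. So (\ref{CD1}) and (\ref{CD2}) become
\begin{equation}\label{CDlim}
(\mathbf e_\zeta,\cR\mathbf e_\omega)=\frac{P(\zeta)P(\omega)-Q(\zeta)Q(\omega)}{\zeta+\omega},\qquad
(\mathbf e_\zeta,\cR T\mathbf e_\omega)=\frac{P(\zeta)Q(\omega)-Q(\zeta)P(\omega)}{\zeta-\omega}.
\end{equation}

Let $\cE^\tau_\xi(\zeta)=e^{\zeta^3/3+\tau\zeta^2-(\sigma+\xi)\zeta}$. For $\delta>\max(0,-\tau)$ we have $S^\tau_\xi=\int_{(\delta)}\cE^\tau_\xi(\zeta)\,\mathbf e_\zeta\,d\zeta$, and the integral converges absolutely in $L^2(0,\infty)$. Inserting this into (\ref{block}) and using (\ref{Minv}) and (\ref{CDlim}), we obtain
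\begin{align*}
\BK^{\rm tac}+p={}&\sum_\pm\int_{(\delta)}d\zeta\int_{(\delta)}d\omega\;\cE^{\tau_1}_{\pm\xi_1}(\zeta)\,\cE^{-\tau_2}_{\pm\xi_2}(\omega)\,
\frac{P(\zeta)P(\omega)-Q(\zeta)Q(\omega)}{\zeta+\omega}\\
&+\sum_\pm\int_{(2\delta)}d\zeta\int_{(\delta)}d\omega\;\cE^{\tau_1}_{\pm\xi_1}(\zeta)\,\cE^{-\tau_2}_{\mp\xi_2}(\omega)\,
\frac{Q(\zeta)P(\omega)-P(\zeta)Q(\omega)}{\zeta-\omega}.
\end{align*}
The terms with $P(\zeta)P(\omega)$, $P(\zeta)Q(\omega)$ and $Q(\zeta)Q(\omega)$ are the first, second and fourth double integrals of (iii), with $(u,v)=(\zeta,-\omega)$, $(\zeta,\omega)$ and $(-\zeta,\omega)$ respectively.

In the term with $Q(\zeta)P(\omega)$, move the contours to $\Re\zeta=\delta$ and $\Re\omega=2\delta$. This is allowed, since $P$ and $Q$ are analytic and bounded for $\Re\zeta\ge\delta$, and the factors $\cE$ have Gaussian decay. The result is the third double integral of (iii), with $(u,v)=(-\zeta,-\omega)$, plus the residue at $\zeta=\omega$, which is
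\[
\sum_\pm\int_{(\delta)}e^{\frac23\zeta^3+(\tau_1-\tau_2)\zeta^2\mp(\xi_1-\xi_2)\zeta}\;\hat\cQ(-\zeta)\,\bigl(1-\hat\cP(\zeta)\bigr)\,d\zeta .
\]
Insert the definitions of $\hat\cQ$ and $\hat\cP$, and use
\[
\int_{(\delta)}e^{\frac23\zeta^3+\tau\zeta^2-2^{1/3}X\zeta}\,d\zeta=2^{-1/3}\Ai^{(2^{-2/3}\tau)}(X).
\]
The residue becomes $\mathcal C(\tau_1-\tau_2,\xi_1-\xi_2)$. This completes the proof of Theorem \ref{t:main}.\hfill\rule{1.1ex}{1.1ex}

\section{Appendix: A double integral for the finite kernel}

Lemma \ref{l:CD}, applied to the sequences $h^\pm$ coming from (\ref{fgh}), also gives the second formula of \cite[Theorem 1.1]{AJvM}. Nothing above depends on this section.

First, $c\ne0$. Indeed, the matrix $(\varphi(x,y))_{-m\le x,y\le m+1}$ has positive determinant, by the path argument of Proposition \ref{p:EM}. The proof of Proposition \ref{p:proj}, run for this interval, shows that $M'$ is invertible. If $c$ were zero, the column of $M^{-1}$ at a deleted index would be a nonzero null vector of $M'$. By Cramer's rule, $c=(\Id-H^-H^+)^{-1}(0,0)$ is the ratio of Fredholm determinants denoted by $H_{2m+2}(0)/H_{2m+1}(0)$ in \cite{AJvM}.

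Using $h(z)^{\pm1}=\sum_{k\in\BZ}h^\pm(k)z^{\mp k}$, define
\begin{align*}
Z^+(z)&=1-\sum_{i\ge0,\,j\ge1}q^+(i)\,h^-(i-j)\,z^{-j}=P^+(z)-Q^+(1/z)/h(z),\\
Z^-(w)&=1-\sum_{i\ge0,\,j\ge1}q^-(i)\,h^+(i-j)\,w^{j}=P^-(1/w)-h(w)Q^-(w).
\end{align*}
These are the functions $1-R^{(1)}(-1/z)$ and $1-R^{(2)}(-w)$ of \cite{AJvM}, expanded in series. Abbreviate the subscripts $(r,x)$ and $(s,y)$ to $1$ and $2$, and put
\[
\Psi=z^{x-y}\psi^{s-r}=\frac{f_2}{f_1}=\frac{g_1}{g_2},\qquad
W(z,w)=\frac{g_1(z)}{g_2(w)}+\frac{f_2(z)}{f_1(w)}.
\]
Let $\iint$ denote integration against $\frac{dz\,dw}{(2\pi\I)^2zw}$ over circles $|z|<1<|w|$ close to the unit circle.

\begin{proposition}
The kernel (\ref{K}) satisfies
\begin{equation}\label{K2}
c\,\BK_{n,m}(r,x;s,y)=-c\,\Id_{s<r}\CT[\Psi]+\CT\bigl[\Psi\,(c-Z^+Z^-)\bigr]+\iint\frac{w}{w-z}\,W(z,w)\,Z^+(z)Z^-(w).
\end{equation}
\end{proposition}

\begin{proof}
Since $h^\pm$ decay exponentially, $P^\pm$, $Q^\pm$, $G_{12}$, $G_{21}$ and $G_{11}-(1-zw)^{-1}$ are analytic slightly beyond the unit circle in each variable. In particular, (\ref{CD1}) at $zw=1$ gives
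\begin{equation}\label{det}
P^+(z)P^-(1/z)-Q^+(1/z)Q^-(z)=c .
\end{equation}
As $G_{22}(z,w)=G_{11}(w,z)$, the inner product in (\ref{K}) equals
\[
\iint\Bigl[W(z,w)\,G_{11}(1/w,z)+\frac{G_{12}(1/z,1/w)}{f_1(z)g_2(w)}+g_1(z)f_2(w)\,G_{21}(z,w)\Bigr].
\]
By Lemma \ref{l:CD}, $c$ times the bracket is $(wN_1+zN_2)/(w-z)$, where
\begin{align*}
N_1(z,w)&=W(z,w)P^+(z)P^-(1/w)-\frac{Q^+(1/z)P^-(1/w)}{f_1(z)g_2(w)}-g_1(z)f_2(w)P^+(z)Q^-(w),\\
N_2(z,w)&=-W(z,w)Q^-(z)Q^+(1/w)+\frac{P^-(1/z)Q^+(1/w)}{f_1(z)g_2(w)}+g_1(z)f_2(w)Q^-(z)P^+(w).
\end{align*}
Exchanging the names of the variables and then restoring the contours gives
\[
\iint\frac{z\,N_2(z,w)}{w-z}=-\iint\frac{w\,N_2(w,z)}{w-z}+\CT[N_2(z,z)].
\]
From $f_1g_1=f_2g_2=h$ we get $N_1(z,w)-N_2(w,z)=W(z,w)Z^+(z)Z^-(w)$. From (\ref{det}) we get $N_2(z,z)=\Psi\,(c-Z^+Z^-)$. This proves (\ref{K2}).
\end{proof}

\noindent{\bf Remark.} Since $\sum_{j\in\BZ}h^-(i+j)h^+(i'+j)=\Id_{i=i'}$, the series for $Z^\pm$ give
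\[
\CT[Z^+Z^-]=1+\la q^+,(\Id-H^-H^+)q^-\ra=c .
\]
For $r=s$, the middle term of (\ref{K2}) is therefore $-\Id_{x\ne y}\CT[\Psi Z^+Z^-]$, as printed in the arXiv text of \cite{AJvM}. For $r\ne s$, that printed expression has to be replaced by the one in (\ref{K2}); when $x\ne y$ the two differ by $c\,\CT[\Psi]$.

\end{document}
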